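\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}
\newcommand{\E}{{\rm E}}

\begin{document}
\title{Optimal Bounds on the Charge Radius and Electromagnetic Form Factor of the Kaon in the Light-Front Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}

\begin{abstract}
The kaon charge radius and electromagnetic form factor are bounded within the light-front constituent quark model (LFCQM), without choosing a vertex function. For positive superpositions of the powers $(k_\perp^2+D)^{-\nu-1}$, $\nu\ge1/2$, we determine the smallest radius compatible with a given decay constant, distribution amplitude and quark masses. For positive superpositions of Gaussians, we also obtain the optimal upper bound on each quark form factor at every spacelike momentum transfer. The order $\nu=1$ contains the wave function of the nonsymmetric vertex for any regulator mass. With the measured decay constant, the asymptotic distribution amplitude and quark masses of at least $0.220$ and $0.508$~GeV, this order gives $\langle r^2\rangle\ge0.47$~fm$^2$, above the empirical $0.359(3)$~fm$^2$.
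\end{abstract}
\maketitle

In the light-front constituent quark model, {\it LFCQM}, the decay constant and the electromagnetic (e.m.) form factor of a meson follow from one $q\bar q$ wave function~\cite{Brodsky,FM}. For the kaon, da Silva {\it et al.}~\cite{Silva,SilvaPRC} used the nonsymmetric vertex of Ref.~\cite{Melo} and reported $f_K=126.9$~MeV and a radius of $0.636$~fm. Both exceed the present values, $f_K=110.1(2)$~MeV~\cite{PDG} and $0.599(3)$~fm~\cite{Stamen}. Later works use other vertices or wave functions (see Refs.~\cite{Yabusaki,Moita,Albino,Puhan} and references therein), and each evaluates a chosen ansatz. The usual analytic link between the two observables is Tarrach's relation, $\langle r^2\rangle=3/(4\pi^2f^2)$~\cite{Tarrach}, which refers to a pointlike vertex in the chiral limit~\cite{Desplanques}.

In this work, we replace the scan over parameters by an exact optimization over whole classes of wave functions. We obtain an optimal lower bound on the radius, Eqs.~(\ref{main}) and (\ref{dual}), and an optimal upper bound on the quark form factors, Eq.~(\ref{allQ}). The first is an inequality of Nash's type~\cite{Nash,CL}, since it relates a norm, a gradient and an integral of the wave function. To our knowledge, neither has been given before.

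We start from the Feynman triangle diagram for the plus component of the current, with $q^+=0$ and a pseudoscalar coupling. For a struck $u$ quark,
\begin{equation}
J_u^+\propto\int d^4k\,{\rm Tr}\bigl[S_s(k)\gamma^5S_u(k-P')\gamma^+S_u(k-P)\gamma^5\bigr]\Gamma(k,P')\Gamma(k,P).
\end{equation}
For the nonsymmetric vertex there is no pair term, and the $k^-$ integration puts the spectator on shell~\cite{Melo,Silva}. Let $x$ be the momentum fraction of the $u$ quark, $y=1-x$ and $A=ym_u+xm_s>0$. From now on $k$ and $p$ are transverse vectors. The result has the standard overlap form~\cite{Brodsky,FM}, which we take as the definition of the model:
\begin{align}
F_{K^+}(Q^2)&=\int_0^1dx\Bigl[\tfrac23H(x,y^2Q^2)+\tfrac13H(x,x^2Q^2)\Bigr],\label{FF}\\
H(x,p^2)&=\int\frac{d^2k}{\pi}\,\bigl[A^2+k\cdot(k+p)\bigr]\,\psi(x,k^2)\,\psi\bigl(x,(k+p)^2\bigr).\label{H}
\end{align}
The quark distribution $q(x)=H(x,0)$ has unit integral. The decay constant and the distribution amplitude (DA) $\phi$ are given by
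\begin{equation}
\Lambda\,\phi(x)=A\int_0^\infty dk^2\,\psi(x,k^2),\qquad\int_0^1\phi\,dx=1,\qquad\Lambda=\frac{2\pi f_K}{\sqrt3}.
\end{equation}
With $\rho(x)=-\partial H/\partial p^2$ at $p=0$, the charge radius is
\begin{equation}
\langle r^2\rangle=6\int_0^1w\rho\,dx,\qquad w=\tfrac23y^2+\tfrac13x^2 .\label{radius}
\end{equation}
In Ref.~\cite{Silva} the second diagram is obtained by exchanging flavors, so the two diagrams contain different wave functions. Our inequalities at fixed $x$ apply to each of them separately. In the integrated bounds we use one wave function for both, as in Eq.~(\ref{FF}).

The wave function of the nonsymmetric vertex is
\begin{equation}
\psi^{NSY}\propto\frac{y}{(k^2+D_u)(k^2+D_R)}=\int_0^1\frac{y\,d\theta}{[k^2+\theta D_u+(1-\theta)D_R]^2},
\end{equation}
with $D_i=ym_i^2+xm_s^2-xy\,m_K^2$. Both $D_i$ are positive when the kaon lies below the corresponding thresholds. This suggests the following definition. A wave function is {\it of order $\nu$} if
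\begin{equation}
\psi(x,k^2)=\int_0^\infty d\omega_x(D)\,\frac{\nu D^\nu}{(k^2+D)^{\nu+1}},\qquad d\omega_x\ge0,\label{class}
\end{equation}
and {\it of order $\infty$} if it is a positive superposition of Gaussians $\alpha e^{-\alpha k^2}$. The dependence of the weights on $x$ is arbitrary.

Order 1 contains $\psi^{NSY}$ for any $m_R$, all positive sums of such terms, and the valence wave function of the symmetric vertex~\cite{Yabusaki}. It also contains the light-front projection of any Nakanishi representation with a cubic denominator and a nonnegative weight~\cite{Carbonell}. By Feynman's formula, a product of $\nu$ regulator poles gives order $\nu$. Every finite order is contained in order $\infty$, because
\begin{equation}
\frac{\nu D^\nu}{(k^2+D)^{\nu+1}}=\E\bigl[\alpha e^{-\alpha k^2}\bigr],\qquad\alpha=\gamma/D,\label{gamma}
\end{equation}
where $\E$ denotes an average and $\gamma$ has a probability density proportional to $\gamma^{\nu-1}e^{-\gamma}$.

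At a fixed $x$ with $\phi(x)>0$, we define
\begin{equation}
N=\frac{A^2q}{\Lambda^2\phi^2},\qquad R=\frac{A^4\rho}{\Lambda^2\phi^2},\qquad
\mu=\frac{\nu}{2(2\nu+1)},\qquad\beta=\frac{\nu+1}{2\nu+3},
\end{equation}
and $(t)_+=\max(t,0)$. Our first result is that {\it every wave function of order $\nu$, with $1/2\le\nu\le\infty$, satisfies}
\begin{equation}
R\ \ge\ \Theta\bigl((N-\mu)_+\bigr),\qquad\Theta(d)=\beta\Bigl(d+\frac{d^2}{8\mu^2}\Bigr).\label{main}
\end{equation}
{\it For each $N>\mu$, equality holds for a single power with $D=2\nu\mu A^2/(N-\mu)$, or for a single Gaussian if $\nu=\infty$.}

To prove it, note that each Gaussian $\alpha e^{-\alpha k^2}$ has unit integral over $k^2$. Hence $A\psi/(\Lambda\phi)$ is an average of Gaussians over a probability law for $\alpha$. Let $\alpha$ and $\alpha'$ be drawn independently from this law, and set
\begin{equation}
a=\frac{A^2\alpha\alpha'}{\alpha+\alpha'},\qquad Z=\frac{\alpha\alpha'}{(\alpha+\alpha')^2}\le\frac14,\qquad z=\frac{p^2}{A^2}.
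\end{equation}
The shift $k\to k-\alpha'p/(\alpha+\alpha')$ in Eq.~(\ref{H}) gives
\begin{equation}
\frac{A^2H}{\Lambda^2\phi^2}=\E[h],\qquad h(a,Z)=e^{-za}\bigl[a+Z(1-za)\bigr].\label{kernel}
\end{equation}
Since $0\le(a+Z-h)/z\le a^2+2aZ$, the derivative at $z=0$ may be taken inside the averages over $\alpha$, $\alpha'$ and $x$. Therefore
\begin{equation}
N=\E[a+Z],\qquad R=\E[a^2+2aZ]\ge0 .
\end{equation}
In particular $R=\E[(a+Z)^2-Z^2]\ge N^2-1/16$, with equality for a single Gaussian. This is Eq.~(\ref{main}) for $\nu=\infty$, where $\mu=1/4$ and $\beta=1/2$.

For finite $\nu$, we first fix the two values $D$ and $D'$ drawn from $\omega_x$ and average only over $\gamma$ and $\gamma'$. We denote this average by $\E_0$. Write $\gamma=\tau(1-\xi)/2$ and $\gamma'=\tau(1+\xi)/2$. Then $\tau$ and $\xi$ are independent, with $\E\tau=2\nu$ and $\E\tau^2=2\nu(2\nu+1)$. The density of $\xi$ on $(-1,1)$ is proportional to $(1-\xi^2)^{\nu-1}$. With $\bar D=(D+D')/2$, $c=(D-D')/(D+D')$ and $b=(1-\xi^2)/4$, one finds
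\begin{equation}
a=\frac{A^2\tau b}{\bar D(1+c\xi)},\qquad Z=\frac{(1-c^2)\,b}{(1+c\xi)^2}.
\end{equation}
In terms of rising factorials, the required moments are
\begin{equation}
\E[b\,\xi^{2n}]=\mu s_n,\quad\E[b^2\xi^{2n}]=\frac{\mu\beta\,t_n}{2(2n+1)},\quad
s_n=\frac{(\frac12)_n}{(\nu+\frac32)_n},\quad t_n=\frac{(\frac32)_n}{(\nu+\frac52)_n}.
\end{equation}
Their definitions imply $t_n=(2\nu+3)s_{n+1}$ and, for $n\ge1$,
\begin{align}
(2n+1)s_n-(2n-1)s_{n-1}&=-2\nu s_n,\nonumber\\
(n+1)t_n-nt_{n-1}&=(\nu+\tfrac32)s_n-(\nu+\tfrac12)t_n .
\end{align}
Let $S=\sum_{n\ge0}s_nc^{2n}=1+\sigma$, $T=\sum_{n\ge0}t_nc^{2n}$ and $\kappa=2\nu\mu A^2/\bar D$. Expanding in $c\xi$ and using these relations, we obtain
\begin{align}
\E_0[a]&=\kappa S, & \E_0[Z]&=\mu(1-2\nu\sigma),\nonumber\\
\E_0[a^2]&=\frac{\beta\kappa^2T}{8\mu^2}, & \E_0[2aZ]&=\beta\kappa\bigl[S+(\nu+\tfrac12)(S-T)\bigr].
\end{align}
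Put $N_0=\E_0[a+Z]$ and $R_0=\E_0[a^2+2aZ]$, so that $N_0-\mu=\kappa S-2\nu\mu\sigma$. Collecting powers of $\kappa$ gives the identity
\begin{align}
\frac{R_0-\Theta(N_0-\mu)}{\beta}={}&\frac{\kappa^2}{8\mu^2}\,(T-S^2)+\kappa(\nu+\tfrac12)\,(1+3\sigma+2\sigma^2-T)\nonumber\\
&+2\nu\mu\,\sigma\bigl[1-(\nu+\tfrac12)\sigma\bigr].\label{identity}
\end{align}
We now show that all three terms are nonnegative.

For the third term, Gauss's summation formula gives $\sum_{n\ge1}s_n=1/(2\nu)$. Thus $0\le\sigma\le1/(2\nu)$, and $(\nu+\frac12)\sigma\le1$ for $\nu\ge1/2$.

For the second term, $t_n=(2\nu+3)s_{n+1}$ gives $\sum_{n\ge1}t_n=3/(2\nu)$. The ratio $t_n/s_n=(2n+1)(2\nu+3)/(2n+2\nu+3)$ increases with $n$. The numbers $3s_n-t_n$, $n\ge1$, therefore sum to zero and change sign once, from positive to negative. Weighting them with the decreasing factors $c^{2n}$ gives $T\le1+3\sigma$.

The first term vanishes at $c=0$. Otherwise, let $\eta=c^2/(2\nu+3)\le1/4$. Then $T=(S-1)/\eta$, so $T\ge S^2$ means that $S$ lies between the roots of $\eta X^2-X+1$. The larger root is at least $1/(2\eta)\ge2\ge S$. The smaller root is $\sum_nC_n\eta^n$, where $C_n$ are the Catalan numbers. Since $s_0=C_0=1$ and, for $\nu\ge1/2$,
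\begin{equation}
\frac{s_{n+1}}{s_n}=\frac{2n+1}{2n+2\nu+3}\ \ge\ \frac{2(2n+1)}{(2\nu+3)(n+2)}=\frac{C_{n+1}}{(2\nu+3)\,C_n},
\end{equation}
the series for $S$ dominates the smaller root term by term.

Hence $R_0\ge\Theta(N_0-\mu)$ for every pair $D,D'$. The polynomial $\Theta$ is convex, so averaging over pairs gives $R\ge\Theta(N-\mu)$. Together with $R\ge0$, this proves Eq.~(\ref{main}). For a single power, $c=0$ and all three terms of Eq.~(\ref{identity}) vanish. In that case $N=\mu+\kappa$, which gives the stated value of $D$.

The quark distribution can now be eliminated. Multiplying the condition $\int q\,dx=1$ by any $\lambda\ge0$, we write Eq.~(\ref{radius}) as
\begin{equation}
\langle r^2\rangle=\lambda-\Lambda^2\int_0^1dx\,\frac{\phi^2}{A^4}\,\bigl(\lambda A^2N-6wR\bigr).
\end{equation}
We insert Eq.~(\ref{main}) and maximize the bracket over $N$. The maximum is reached at
\begin{equation}
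N_\lambda=\mu+\frac{2\mu^2}{3\beta w}\,(\lambda A^2-6\beta w)_+ .
\end{equation}
This yields
\begin{equation}
\langle r^2\rangle\ \ge\ \max_{\lambda\ge0}\Bigl\{\lambda-\Lambda^2\!\int_0^1\!\phi^2W_\lambda\,dx\Bigr\},\qquad
W_\lambda=\frac{\lambda\mu}{A^2}+\frac{\mu^2(\lambda A^2-6\beta w)_+^2}{3\beta wA^4}.\label{dual}
\end{equation}

{\it If $\mu\Lambda^2\int\phi^2/A^2\,dx<1$, the right-hand side is the exact infimum of $\langle r^2\rangle$ over all wave functions of order $\nu$ with the given $f_K$, $\phi$ and masses.} Indeed, $\Lambda^2\int\phi^2N_\lambda/A^2\,dx$ is then below 1 at $\lambda=0$ and grows continuously without limit. We choose the $\lambda$ at which it equals 1, and take at each $x$ the single power with $N=N_\lambda$. Where $N_\lambda=\mu$, we take the limit $D\to\infty$ (for Gaussians, $\alpha\to0$). All the inequalities used above then become equalities.

The bound cannot decrease when the quarks are made heavier, since $\partial W_\lambda/\partial(A^{-2})\ge\lambda\mu(1-4\mu)\ge0$. Dropping the subscript $+$ only enlarges $W_\lambda$, and the maximization over $\lambda$ then gives the closed form
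\begin{equation}
\langle r^2\rangle\ \ge\ \frac{3\beta}{4\mu^2}\,\frac{\bigl[1-\mu(1-4\mu)\Lambda^2I_2\bigr]_+^2}{\Lambda^2I_1}-12\beta\mu^2\Lambda^2I_3,\label{closed}
\end{equation}
where $I_1=\int\phi^2/w\,dx$, $I_2=\int\phi^2/A^2\,dx$ and $I_3=\int w\phi^2/A^4\,dx$.

We turn to the form factor at finite momentum transfer. Define
\begin{equation}
G_z(d)=e^{-zd}\Bigl[\frac14+\Bigl(1-\frac z4\Bigr)d\Bigr],\qquad d_z=\frac{4-2z}{z(4-z)}\quad(0<z<2),
\end{equation}
with $d_z=0$ for $z\ge2$. Let $\Psi_z(N)=N$ for $N\le1/4$, and $\Psi_z(N)=G_z\bigl(\min\{N-\frac14,d_z\}\bigr)$ otherwise. Our second result is that {\it every wave function of order $\infty$, and hence of any finite order, satisfies for all $p^2>0$}
\begin{equation}
H(x,p^2)\ \le\ \frac{\Lambda^2\phi^2}{A^2}\,\Psi_{p^2/A^2}\Bigl(\frac{A^2q}{\Lambda^2\phi^2}\Bigr).\label{allQ}
\end{equation}
{\it Within order $\infty$, the right-hand side is the exact supremum at given $q$, $\phi$, $f_K$ and $p^2$.} Inserted in Eq.~(\ref{FF}), it bounds $F_{K^+}$ at every spacelike $Q^2$, and it is optimal for each flavor contribution separately.

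For the proof, we use $G_z'(d)=e^{-zd}[1-z/2-z(1-z/4)d]$. If $z<2$, then $G_z$ is increasing and concave on $[0,d_z]$, with slope at most 1, and it decreases afterwards. If $z\ge2$, it decreases on $[0,1/z]$. In both cases $\Psi_z$ is concave and nondecreasing. By Eq.~(\ref{kernel}) and Jensen's inequality, it is enough to show that $h(a,Z)\le\Psi_z(a+Z)$.

If $za>1$, then $h\le ae^{-za}\le1/(ez)=h(1/z,Z)$. Since $\Psi_z$ is nondecreasing, we may thus assume $za\le1$. At fixed $a+Z$,
\begin{equation}
\partial h/\partial a=-zZ(2-za)\,e^{-za}\le0 .
\end{equation}
We can therefore lower $a$, without lowering $h$, until $a=0$ or $Z=1/4$. In the first case $h=Z=\Psi_z(Z)$. In the second, $h=G_z(a)\le\Psi_z(a+\frac14)$. This proves Eq.~(\ref{allQ}).

For $0<N-\frac14\le d_z$, a single Gaussian gives equality. For larger $N$, we take the Gaussian with $a=d_z$ (a limit if $d_z=0$) and add $\epsilon\alpha e^{-\alpha k^2}$, with $\epsilon\to0$ at fixed $\epsilon^2\alpha$. The added term supplies the missing norm, while its contributions to $\phi$ and to $H(x,p^2)$ vanish. For $N\le1/4$, we take Gaussians with weights $\pi_i$ and widely separated parameters $\alpha_i\to0$. Then $\E[h]$ and $N$ both tend to $\frac14\sum_i\pi_i^2$, which can be any number in $(0,\frac14]$.

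The parameters used in the comparison with experiment are the masses of Ref.~\cite{Silva}, $m_u=0.220$~GeV and $m_s=0.508$~GeV, and a lighter set, $m_u=0.200$~GeV and $m_s=0.400$~GeV. We take $\Lambda=0.400$~GeV, that is $f_K=110.3$~MeV; a smaller $f_K$ strengthens the bounds. For the asymptotic DA, $\phi=6xy$, the integrals are elementary:
\begin{equation}
I_1=\frac{14\sqrt2}{3}\pi+\frac{16}{3}\ln2-20<4.431 .
\end{equation}
The other two follow by expanding in $(m_s-m_u)/(m_s+m_u)$ and using $\int\phi^2(2x-1)^{2n}dx=18/[(2n+1)(2n+3)(2n+5)]$. For the first set, $I_2<9.73$~GeV$^{-2}$ and $I_3<29.3$~GeV$^{-4}$. For the second, $I_2<14.02$~GeV$^{-2}$ and $I_3<57.2$~GeV$^{-4}$. The resulting bounds are listed in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{lcccc}
\hline
Quark masses (GeV) & $\nu=1$ & $\nu=2$ & $\nu=3$ & $\nu=\infty$\\
\hline
$m_u\ge0.220$, $m_s\ge0.508$ & 0.47 & 0.35 & 0.31 & 0.26\\
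$m_u\ge0.200$, $m_s\ge0.400$ & 0.40 & 0.29 & 0.25 & 0.19\\
\hline
\end{tabular}
\caption{Lower bounds on $\langle r^2\rangle$ in fm$^2$ from Eq.~(\ref{closed}), for the asymptotic DA, rounded down. The dispersive analysis of the data gives $0.359(3)$~fm$^2$~\cite{Stamen}.}
\label{tab}
\end{table}

With this DA, order 1 is excluded for both sets. For the first set the exclusion extends to every DA with $\int\phi^2dx\le6/5$, the asymptotic value. To see this, take $\nu=1$ and $\lambda=30$~GeV$^{-2}$ in Eq.~(\ref{dual}). In GeV units,
\begin{equation}
\Lambda^2W_\lambda\le U_1+U_2,\qquad U_1=\frac{10}{3w},\qquad U_2=\frac{4}{15A^2}+\frac{8w}{375A^4}.
\end{equation}
On $[0,\frac13]$ both functions are convex, and their sum at the ends is below $16.6$ and $13.4$. On $[\frac13,\frac23]$, $U_1$ increases and $U_2$ decreases. Splitting this interval at $0.5$ and $0.59$ gives the upper bounds $13.34+3.39$, $14.62+2.32$ and $15+1.97$. On $[\frac23,1]$, one has $\frac29\le w\le\frac13$ and $A\ge0.412$, which gives $15+1.82$. Therefore, for an arbitrary DA and these or heavier quarks,
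\begin{equation}
\langle r^2\rangle\ \ge\ \Bigl(30-17\int_0^1\phi^2dx\Bigr)\,{\rm GeV}^{-2}.
\end{equation}
For $\int\phi^2dx\le6/5$ this exceeds $0.373$~fm$^2$. A DA truncated at two Gegenbauer moments has $\int\phi^2dx=\frac65+\frac{54}{35}a_1^2-\frac{36}{35}a_2+\frac{72}{35}a_2^2$. The central lattice values at 2~GeV, $a_1=0.0525$ and $a_2=0.106$~\cite{Bali}, then give $\langle r^2\rangle>0.42$~fm$^2$.

With these masses and such a DA, no choice of regulator mass and no positive superposition of monopole vertices reproduces both $f_K$ and the kaon radius in the two-body overlap. Constituent quark form factors with positive radii only increase the discrepancy. A fit needs a narrower DA, lighter quarks, a wave function outside order 1, or physics beyond Eq.~(\ref{FF}). The full covariant triangle with a symmetric vertex is an example of the last possibility. It has a regulator pole on the spectator line and is not a two-body overlap, so the values $f_K=110.8$~MeV and $0.551$~fm of Ref.~\cite{Moita} do not contradict our bounds. Finally, the radius bound is optimal at every order $\nu\ge1/2$, whereas we have shown Eq.~(\ref{allQ}) to be optimal only for $\nu=\infty$.

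\end{document}
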